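\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ck}{\mathbf{Ck}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Can}{\mathrm{Can}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\done}{\hfill$\Box$}

\title{The complexity of finitely generated\\ common knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Suppose that the formulas in common knowledge on an infinite cell of the canonical S5 structure for $m$ agents are finitely generated. Simon showed that the same formulas are in common knowledge on a continuum of cells of finite fanout, and on a continuum of uncountable cells. We determine the exact complexity of both families. A Borel equivalence relation is Borel isomorphic to the partition into cells of a Borel union of these cells of finite fanout if and only if its classes are infinite and it is generated by $m$ finite Borel equivalence relations. Consequently the number of agents is a complete isomorphism invariant for the family of finite fanout. On the uncountable side, every possibility set of the generic cell is a Cantor set, which answers a question of Simon. Classifying the cells of this kind is exactly as hard as classifying the most complicated $\sigma$-compact equivalence relation.

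\section{Introduction}

\subsection{Counting and classifying}

A game of incomplete information splits into cells, the smallest sets of states that can be common knowledge. When each player always considers finitely many states possible, one can solve the game on each cell separately. The solutions may be impossible to assemble into measurable strategies (Simon 2003). The number of cells does not explain this failure. Hellman and Levy (2017) showed that, for purely atomic beliefs, measurable equilibria exist whenever the partition into cells is {\em smooth}, meaning that a Borel function labels the cells by distinct real numbers. They showed also that every non-smooth common knowledge relation belongs to some game without a measurable equilibrium.

So once a family of cells is known to be uncountable, one wants to know which equivalence relation it defines. We study this problem for the cells on which a given finite body of information, and nothing more, is common knowledge.

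\subsection{Logic and semantic models}

Let $\Omega$ be the canonical Kripke structure of the S5 logic with finitely many primitive propositions and $m\geq 2$ agents. (Full definitions are in Section 2.) For a formula $f$, let $\Ck(f)$ be the compact set of points of $\Omega$ at which $f$ is common knowledge. The cells dense in $\Ck(f)$ are those whose formulas in common knowledge are exactly the ones generated by $f$. We call $f$ {\em generative} if some infinite cell is dense in $\Ck(f)$. Otherwise either there is no dense cell or $\Ck(f)$ is a single finite cell.

Our starting point is the main result of Simon (2011a), which builds on Fagin, Halpern and Vardi (1991) and on Simon (1999, 2001). For generative $f$ it provides a continuum of dense cells having infinitely many uncountable possibility sets. It also provides a continuum of dense cells of {\em finite fanout}, that is, with all possibility sets finite. Question 5 of that paper asks whether there are uncountably many dense cells in which {\em every} possibility set is a Cantor set.

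Let $\Can(f)$ be the union of the dense cells in which every possibility set is a Cantor set, and let $\Fin(f)$ be the union of the dense cells of finite fanout. The {\em cell relation} is the relation of lying in the same cell. We strengthen both halves of Simon's result, for every generative $f$.

Theorem 1 says that $\Can(f)$ is a dense $G_\delta$ subset of $\Ck(f)$, and that every $\sigma$-compact equivalence relation is Borel reducible to the cell relation on $\Can(f)$. In particular the answer to Question 5 is yes. The cell relation on $\Omega$ is itself $\sigma$-compact, so no higher complexity is possible.

Theorem 2 concerns $\Fin(f)$. The cell relation on a Borel union of cells of $\Fin(f)$ has two evident properties: its classes are infinite, and it is generated by $m$ Borel equivalence relations with finite classes. We prove that every Borel equivalence relation with these two properties arises in this way, up to Borel isomorphism. Simon's continuum of cells of finite fanout follows already from the case of a smooth relation.

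There are several consequences. The cell relation on $\Fin(f)$ is a universal countable Borel equivalence relation. Its isomorphism type depends only on the number of agents, and determines that number. Finally, although $\Fin(f)$ is meagre, it carries ergodic common priors with support $\Ck(f)$, and we identify the measured equivalence relations that they produce.

\subsection{Related work and methods}

We use the canonical finite models of Fagin, Halpern and Vardi (1991). The idea of splicing finite structures into a dense cell is from Simon (1999), where only the tautologies are in common knowledge. Simon (2011a) points out the difficulty of keeping a formula true everywhere during a splicing, and works instead with extensions level by level. We return to splicing, and preserve $f$ by gluing only at points that agree on all formulas up to a fixed depth. Most of the work then goes into showing that the canonical map does not collapse what has been built. For this we use distances to definable sets.

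The universal $\sigma$-compact relation in Theorem 1 is due to Rosendal (2005). One step in the proof of Theorem 2 adapts the grouping of towers with equal names that is familiar from proofs of Dye's theorem (see Kechris and Miller 2004). Frisch, Kechris, Shinko and Vidny\'anszky (2021) realize every aperiodic countable Borel equivalence relation on an uncountable space as a relation with dense classes on any given perfect Polish space. In their problem the relation on the target space can be chosen freely, whereas here it is prescribed by the logic.

Section 2 fixes notation and proves the lemmas common to both constructions. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 treats common priors and the number of agents.

\section{Background}

\subsection{Formulas and Kripke structures}

Fix a finite set $X$ of primitive propositions and a set of agents $J=\{1,\dots,m\}$, with $m\geq2$. Formulas are built from $X$ by $\neg$, $\wedge$ and the knowledge operators $k_j$. The {\em depth} of a formula is the maximal nesting of knowledge operators in it.

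A {\em Kripke structure} is a set $K$ with a valuation $K\to\{0,1\}^X$ and equivalence relations $\sim_j$ for $j\in J$. The class $[s]_j$ is a {\em possibility set} of agent $j$, and its members, including $s$, are the {\em $j$-neighbours} of $s$. The formula $k_jg$ is true at $s$ if $g$ is true throughout $[s]_j$. A formula is {\em valid} in $K$ if it is true at all points. A {\em path} is a sequence in which each point is a neighbour of the previous one for some agent. The {\em distance} between two points is the least number of steps in a path joining them, and is $\infty$ if they lie in different connected components.

The canonical structure $\Omega$ consists of the maximal S5-consistent sets of formulas, with $z\sim_jz'$ when $z$ and $z'$ contain the same formulas $k_jg$. Its components are the {\em cells}. The truth sets of formulas form a base for its topology. For every structure $K$, the {\em canonical map} $\phi:K\to\Omega$ sends a point to the set of formulas true there. The {\em $n$-type} $\tau_n(s)$ is the set of formulas of depth at most $n$ true at $s$.

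We use the following standard facts (Fagin, Halpern and Vardi 1991; Halpern and Moses 1992).

(i) On $\Omega$ the map $\phi$ is the identity. The space $\Omega$ is compact, metrizable and totally disconnected, and each $\sim_j$ is closed in $\Omega^2$. Hence the pairs at distance at most $r$ form a compact set, and the cell relation is $\sigma$-compact.

(ii) There are finitely many $n$-types, and each is defined by a single formula of depth at most $n$.

(iii) Two points $s,s'$, possibly of different structures, have the same $(n+1)$-type if and only if they have the same valuation and $\tau_n([s]_j)=\tau_n([s']_j)$ for all $j$.

(iv) If $g$ has depth at most $n$, then a formula of depth at most $n+r$ expresses that $g$ is true somewhere within distance $r$. So the distance from $s$ to the truth set of $g$ in $K$ equals the distance from $\phi(s)$ to the truth set of $g$ in $\Omega$.

The next lemma is a form of Lemma 5 of Simon (1999).

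{\bf Lemma 1:} Suppose that $\phi(P)$ is closed for every possibility set $P$ of $K$, as is the case when they are all finite. Then $\phi([s]_j)=[\phi(s)]_j$ for all $s$ and $j$, and $\phi$ maps every component of $K$ onto a cell.

{\bf Proof:} The points of $[s]_j$ agree on all formulas $k_jg$, so $\phi([s]_j)\subseteq[\phi(s)]_j$. If $z\sim_j\phi(s)$ and $g\in z$, then $k_j\neg g$ is false at $z$ and hence at $s$, so $g$ is true somewhere in $[s]_j$. Thus the closed set $\phi([s]_j)$ is dense in $[\phi(s)]_j$. The last claim follows by mapping and lifting paths. \done

\subsection{Common knowledge}

The set $\Ck(f)$ is the union of the cells in which $f$ is valid. By (iv) it is closed, and it contains $\phi(K)$ whenever $f$ is valid in $K$. A formula that is generative in the sense of Simon (2011a) has more than one dense cell. Such cells are not closed, hence infinite, so the formula is generative in our sense too.

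{\em From now on $f$ is a fixed generative formula, $Y=\Ck(f)$, and ``dense'' means dense in $Y$.}

{\bf Lemma 2:} $\Can(f)$ is a $G_\delta$ subset of $Y$, and $\Fin(f)$ is Borel.

{\bf Proof:} The cell of $z\in Y$ is dense if and only if, for every $n$, each $n$-type occurring in $Y$ occurs at finite distance from $z$. By (iv) this is a $G_\delta$ condition.

The ball of radius $r$ around $z$ has at most $N$ points if and only if, for every $n$, at most $N$ different $n$-types occur in it. This is a closed condition on $z$. A cell has finite fanout exactly when all the balls around one of its points are finite. So $\Fin(f)$ is Borel.

Let $U_n$ be the set of $z$ such that, for every $j$, each $n$-type occurring in $[z]_j$ occurs there at two or more points. Membership in $U_n$ is witnessed by $\tau_{n+1}(z)$ and finitely many formulas $\neg k_j\neg g$, so $U_n$ is open. By (i), the set of $z$ whose ball of radius $r$ lies in $U_n$ is also open. A point lies in these sets for all $n$ and $r$ exactly when no possibility set of its cell has an isolated point. Possibility sets are non-empty and closed in $\Omega$, so this says that they are all Cantor sets. \done

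\subsection{Canonical finite models}

For $n\geq\max(1,\mathrm{depth}(f))$ let $M_n=\tau_n(Y)$. Give $\tau_n(z)$ the valuation of $z$, and put $\tau_n(z)\sim_j\tau_n(z')$ when $\tau_{n-1}([z]_j)=\tau_{n-1}([z']_j)$. By (iii) this defines a finite Kripke structure. The following lemma goes back to Fagin, Halpern and Vardi (1991).

{\bf Lemma 3:} $M_n$ is connected, and for each $z\in Y$ the point $\tau_n(z)$ of $M_n$ has the same $n$-type as $z$. In particular $f$ is valid in $M_n$.

{\bf Proof:} The map $\tau_n$ preserves each $\sim_j$ and sends a dense cell onto $M_n$, so $M_n$ is connected. We show by induction on $i\leq n$ that the point $\tau_n(z)$ has $i$-type $\tau_i(z)$. This is clear for $i=0$. If it holds for some $i<n$, then the $i$-types in the $j$-possibility set of $\tau_n(z)$ are the $\tau_i(z')$ with $z'\in Y$ and $\tau_n(z')\sim_j\tau_n(z)$. Every $z'\in[z]_j$ is of this kind, and every $z'$ of this kind has $\tau_{n-1}(z')\in\tau_{n-1}([z]_j)$. So these types form the set $\tau_i([z]_j)$, and (iii) completes the induction. \done

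By Lemmas 1 and 3, $\phi(M_n)$ is a cell in $Y$ with $|M_n|$ points. As $Y$ is infinite, $|M_n|\to\infty$. We can therefore fix two distinct finite cells $Z,Z'\subseteq Y$. Fix $d\geq\max(1,\mathrm{depth}(f))$ so large that $\tau_d(Z)$ and $\tau_d(Z')$ are disjoint.

The set $\tau_d(Z)$ is a non-empty proper subset of the connected structure $M_d$. So, after renumbering the agents, there are $u,w\in M_d$ with
$$u\in\tau_d(Z),\qquad w\notin\tau_d(Z),\qquad u\sim_1w.$$
In any structure, a point of $d$-type $u$ is a {\em $u$-point}, and a point of $d$-type $w$ is a {\em $w$-point}. Fix a $u$-point $o\in Z$. Note that $Z$ has no $w$-points and $Z'$ has no $u$-points. In any structure define
$$\delta(s)=\mbox{the distance from $s$ to the set of $u$-points.}$$
By (iv), each of the conditions $\delta\leq h$, $\delta=h$ and $\delta\geq h$ is expressed by a formula.

{\bf Lemma 4:} There are finite connected structures $B_0=M_d,B_1,B_2,\dots$ of non-decreasing size, in which $f$ is valid, and $u$-points $o_k\in B_k$, with the following properties.

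{\bf (a)} The numbers $h_k=\max_{B_k}\delta$ are finite and strictly increasing, and $h_1>\max_Z\delta$.

{\bf (b)} If $a\in\tau_n(Y)$, then for all large $k$ some point of $B_k$ has $n$-type $a$ and distance greater than $n$ from $o_k$.

{\bf Proof:} For $n\geq d$ the structure $M_n$ is connected and contains the $u$-point $\tau_n(o)$, so $\delta$ is finite on it. If $z\in Z'$, then $\delta>n-d$ at the point $\tau_n(z)$, by Lemma 3 and (iv). So we can choose $d=n_0<n_1<\cdots$ such that $B_k=M_{n_k}$ satisfies (a). Put $o_k=\tau_{n_k}(o)$.

For (b), take a point $z$ of $n$-type $a$ in a dense cell. It lies at some finite distance $r$ from a $w$-point. Let $n_k\geq d+r+n$. Then the point $\tau_{n_k}(z)$ of $B_k$ has $n$-type $a$ and lies within distance $r$ of a $w$-point, whereas no $w$-point lies within distance $r+n$ of $o_k$. \done

\subsection{Gluing}

Let $K$ and $B$ be Kripke structures, and let $O$ be a set of $u$-points of $B$. A map $\pi:K\to B$ that preserves valuations is a {\em gluing along $O$} if, for every agent $j$ and every $j$-possibility set $P$ of $K$, at least one of the following holds:

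1) $\pi(P)$ is a $j$-possibility set of $B$;

2) $\pi(P)$ contains a $j$-possibility set of $B$, and every point of $\pi(P)$ is a $j$-neighbour of some point of $O$.

{\bf Lemma 5:} Let $\pi:K\to B$ be a gluing along $O$, and let $s\in K$.

{\bf (a)} $\tau_d(s)=\tau_d(\pi(s))$. In particular $f$ is valid in $K$ if it is valid in $B$.

{\bf (b)} $\delta(s)=\delta(\pi(s))$.

{\bf (c)} If $\pi(s)$ has distance greater than $n$ from $O$, then $\tau_n(s)=\tau_n(\pi(s))$.

{\bf Proof:} {\bf (a)} For $n<d$ we have $\tau_n(\pi([s]_j))=\tau_n([\pi(s)]_j)$. This is trivial in case 1. In case 2, every $j$-possibility set that meets $\pi([s]_j)$ contains a $u$-point. By (iii) the same $n$-types occur in all these sets, and one of the sets is contained in $\pi([s]_j)$. Now (iii) and induction show that $\pi$ preserves $n$-types for all $n\leq d$.

{\bf (b)} We show by induction on $r$ that $\delta(s)\leq r$ if and only if $\delta(\pi(s))\leq r$. For $r=0$ this follows from (a). By the induction hypothesis, $\delta(s)\leq r+1$ if and only if for some $j$ the set $\pi([s]_j)$ has a point with $\delta\leq r$. This set has such a point if and only if $[\pi(s)]_j$ does, because in case 1 the two sets are equal and in case 2 both contain a $u$-point.

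{\bf (c)} Use induction on $n$, the case $n=0$ being clear. If $\pi(s)$ has distance greater than $n+1$ from $O$, then case 1 holds for every $[s]_j$, and all points of $[\pi(s)]_j$ have distance greater than $n$ from $O$. Apply the induction hypothesis and (iii). \done

\subsection{Borel equivalence relations}

Let $E$ and $E'$ be Borel equivalence relations on standard Borel spaces $S$ and $S'$. A {\em Borel reduction} of $E$ to $E'$ is a Borel map $\theta:S\to S'$ such that $sEs'$ if and only if $\theta(s)E'\theta(s')$. A bijective Borel reduction is a {\em Borel isomorphism}. A relation is {\em finite}, {\em countable} or {\em aperiodic} if all its classes are finite, countable or infinite, respectively. A {\em transversal} is a set that meets each class once. We need three standard results.

(B1) A Borel subset of a product with countable sections has a Borel projection, and is a countable union of graphs of partial Borel functions. In particular, countable-to-one Borel maps send Borel sets to Borel sets. (This is the Lusin--Novikov theorem; see Kechris 1995, Theorem 18.10.)

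(B2) A locally finite Borel graph has a Borel maximal independent set (Kechris, Solecki and Todorcevic 1999).

(B3) For every $N\geq1$, an aperiodic countable Borel equivalence relation contains a Borel equivalence relation whose classes all have size $N$ (Kechris and Miller 2004, Proposition 7.4).

\section{Cells whose possibility sets are Cantor sets}

Let $H=\prod_{n\geq1}\{0,\dots,n-1\}$, with the product topology. Rosendal (2005) proved that every $\sigma$-compact equivalence relation on a Polish space is Borel reducible to the relation of bounded difference on $H$. This section is devoted to the following result.

{\bf Theorem 1:} If $f$ is generative, then $\Can(f)$ is a dense $G_\delta$ subset of $\Ck(f)$. Moreover there is a continuous injection $\theta:H\to\Can(f)$ such that $\theta(\alpha)$ and $\theta(\alpha')$ lie in the same cell if and only if $\sup_n|\alpha_n-\alpha'_n|<\infty$.

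We construct a structure in which a point has one integer coordinate for each $B_n$. That coordinate records how far away the copies of $B_n$ are, and all the coordinates can change in a single step.

For $n\geq1$ let $\kappa_n$ be the distance in $B_n$ between the set $[o_n]_1$ and the set where $\delta=h_n$. Define
$$G=\{x=(x_1,x_2,\dots)\ |\ x_n\in\Z,\ \ x_{n+1}-x_n-\kappa_n\to+\infty\}.$$
Every $x\in G$ tends to $+\infty$, and $G$ is closed under adding bounded integer sequences. On $\Z$, give agent 1 the possibility sets $\{2i,2i+1\}$, and give every other agent the possibility sets $\{2i-1,2i\}$. For $x,y\in G$ write $x\sim_jy$ if $x_n\sim_jy_n$ for all $n$.

Let $B$ be the disjoint union of the $B_k$, and let $O=\{o_0,o_1,\dots\}$. Define
$$K=(G\times B_0)\ \cup\ \bigcup_{k\geq1}\big(\{x\in G\ |\ x_k\leq0\}\times B_k\big).$$
Give $(x,b)$ the valuation of $b$. Put $(x,b)\sim_j(y,b')$ if $x\sim_jy$ and, in addition, either $b\sim_jb'$ in $B$ or each of $b,b'$ has a $j$-neighbour in $O$. These are equivalence relations.

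The projection $(x,b)\mapsto b$ is a gluing along $O$. Indeed, keeping $x$ fixed shows that the image of $[(x,b)]_j$ contains $[b]_j$. If the image is larger, then all its points have a $j$-neighbour in $O$. By Lemma 5, $f$ is valid in $K$ and $\delta(x,b)=\delta(b)$.

In any structure, let $\Delta_n(s)$ be the distance from $s$ to the set where $\delta\geq h_n$. By (iv), $\Delta_n(s)=\Delta_n(\phi(s))$.

{\bf Lemma 6:} Let $(x,b)\in K$ with $b\in B_k$. Suppose that $n>k$, that $x_n>2|B_k|$, and that $x_l\geq x_n+\kappa_n$ for all $l>n$. Then
$$\Delta_n(x,b)=x_n+\kappa_n.$$
In particular, at each point of $K$ this equality holds for all large $n$.

{\bf Proof:} For the upper bound, lower the $n$th coordinate by one at each step and leave the other coordinates fixed. The step from $i$ to $i-1$ can be made by agent 1 if $i$ is odd, and by any other agent if $i$ is even. Thus each agent is available in any two consecutive steps. During the first $x_n-1\geq2|B_k|$ steps we can therefore also move $b$ to $o_k$ along a path in $B_k$, waiting when necessary. The step from 1 to 0 belongs to agent 1, and in this step we can pass from $o_k$ to any point of $[o_n]_1$. A further $\kappa_n$ steps in $B_n$ reach a point with $\delta=h_n$.

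For the lower bound, consider a path from $(x,b)$ to a point $(y,b')$ with $\delta\geq h_n$. Then $b'\in B_l$ for some $l\geq n$, and $y_l\leq0$. A step changes each coordinate by at most one. So if $l>n$, the path has at least $x_l\geq x_n+\kappa_n$ steps.

Suppose that $l=n$. Let the last entry of the path into $G\times B_n$ be its $i$th step, made by agent $j$ and arriving at $(y',b'')$. Then $y'_n\leq0$ and $b''\sim_jo_n$, and the rest of the path projects to a path in $B_n$. If $j=1$, then $i\geq x_n$ and at least $\kappa_n$ steps remain. If $j\neq1$, then the $n$th coordinate was already non-positive before this step, so $i\geq x_n+1$. As $b''$ is a neighbour of $o_n$, at least $\kappa_n-1$ steps remain. In both cases the path has at least $x_n+\kappa_n$ steps. \done

The continuity argument in the next proof is of the same kind as Lemma 1 of Simon (2011b).

{\bf Lemma 7:} Two points $(x,b)$ and $(y,b')$ lie in the same component of $K$ if and only if $x-y$ is bounded. The map $\phi$ sends every component onto a cell contained in $\Can(f)$.

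{\bf Proof:} Boundedness is clearly necessary. Conversely, $(x,b)$ is connected to $(x,o_0)$. Also, $r+1$ steps made alternately by agents 1 and 2 can move all coordinates independently by any amounts of absolute value at most $r$. This proves the first claim.

Call a product of non-empty finite intervals of $\Z$ a {\em box} if it is contained in $G$. We claim that for each $n$ and each box $Q$ there is an $N$ such that, for $(x,b)\in K$ with $x\in Q$, the type $\tau_n(x,b)$ depends only on $b$ and $x_1,\dots,x_N$. This is clear for $n=0$. For the induction step, let $Q^+$ be the box obtained by extending each interval of $Q$ by one at both ends. Choose an $N$ that works for $n$ and $Q^+$, so large that all coordinates beyond $N$ are positive throughout $Q^+$. This is possible because the sequence of left endpoints of $Q^+$ belongs to $G$.

Let $x,y\in Q$ agree up to $N$, and let $(x',b')\sim_j(x,b)$. Let $y'$ agree with $x'$ up to $N$ and with $y$ afterwards. Then $(y',b')$ belongs to $K$, is a $j$-neighbour of $(y,b)$, and has the same $n$-type as $(x',b')$. By symmetry and (iii), $\tau_{n+1}(x,b)=\tau_{n+1}(y,b)$. This proves the claim.

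Now let $P$ be the $j$-possibility set of $(x,b)$. The class $[x]_j$ in $G$ is a box made of two-point intervals, and so is a Cantor set in the product topology. The set $P$ is a closed and open subset of the product of $[x]_j$ with a finite subset of $B$. By the claim, $\phi$ is continuous on $P$, so $\phi(P)$ is compact. Lemma 1 shows that $\phi$ maps components onto cells and possibility sets onto possibility sets.

By Lemma 6, $\phi(x,b)$ determines all but finitely many coordinates of $x$. Hence $\phi$ is countable-to-one. An isolated point of $\phi(P)$ would have a non-empty open preimage in $P$, and such a set is uncountable. So $\phi(P)$ is a Cantor set.

Finally, each component projects onto all of $B$, since any one coordinate can be changed to zero. By Lemmas 4b and 5c, every member of every $\tau_n(Y)$ occurs in the component. Its image is therefore dense. \done

{\bf Proof of Theorem 1:} By Lemma 7 the set $\Can(f)$ contains a dense cell, and by Lemma 2 it is a $G_\delta$.

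Define $e_1=2|B_0|+1$ and $e_{n+1}=e_n+\kappa_n+2n$. If $\alpha\in H$ and $x=e+\alpha$, then $x_{n+1}-x_n-\kappa_n\geq n$. So $e+H$ is a box. Put $\theta(\alpha)=\phi(e+\alpha,o_0)$. By Lemma 7 and the claim in its proof, $\theta$ is a continuous map into $\Can(f)$, and it sends sequences with bounded difference into the same cell. Lemma 6 gives
$$\Delta_n(\theta(\alpha))=e_n+\alpha_n+\kappa_n\qquad\mbox{for all }n\geq1.$$
Hence $\theta$ is injective. If $\theta(\alpha)$ and $\theta(\alpha')$ are at distance $r<\infty$ in $\Omega$, then their values of $\Delta_n$ differ by at most $r$, and so $|\alpha_n-\alpha'_n|\leq r$ for all $n$. \done

{\bf Corollary 1:} $\Can(f)$ consists of a continuum of cells, and $\Fin(f)$ is meagre in $\Ck(f)$. A Borel equivalence relation is Borel reducible to the cell relation on $\Can(f)$ if and only if it is Borel reducible to some $\sigma$-compact equivalence relation.

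{\bf Proof:} The set $\Fin(f)$ is disjoint from the dense $G_\delta$ set $\Can(f)$. The last statement follows from Theorem 1, Rosendal's theorem and (i). Applied to equality on the real line, it gives a continuum of cells. \done

\section{Finite fanout}

A Borel isomorphism has to account for every point, so we now need structures on which $\phi$ is injective. We join finite cells by additional points, called bridges, and arrange that the bridges can be recognized from the formulas true at them. A dense cell imitates every local configuration of $Y$, including that of a bridge. For this reason the test has two parts. The first is a local condition, and the second rules out the imitations.

Call a point {\em critical} if it has a $w$-point as a 1-neighbour, and it has a 2-neighbour that is a $u$-point with no $w$-point as a 1-neighbour. This is expressed by a formula. Put $\rho_k=|B_k|$.

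{\bf Lemma 8:} For each $k\geq1$ there are a finite cell $A_k\subseteq Y$ and $u$-points $p_k,q_k\in A_k$, called its {\em ports}, with the following properties.

{\bf (a)} Some 1-neighbour of $p_k$ is a $w$-point, and no 1-neighbour of $q_k$ is.

{\bf (b)} $\max_{A_k}\delta=h_k$. In particular the cells $A_k$ are distinct.

{\bf (c)} Every critical point of $A_k$ is within distance $\rho_k$ of a point with $\delta=h_k$.

{\bf (d)} Both ports have distance greater than $\rho_k+k$ from every point with $\delta\geq h_1$.

{\bf (e)} If $a\in\tau_n(Y)$, then for all large $k$ some point of $A_k$ has $n$-type $a$ and distance greater than $n$ from both ports.

{\bf Proof:} Let $L=\rho_k+k+1$. Take disjoint structures $D_{-L},\dots,D_L$ with base points, where $D_i$ is a copy of $(B_0,o_0)$ for $i<0$, of $(B_k,o_k)$ for $i=0$, and of $(Z,o)$ for $i>0$. For $-L\leq i<L$, unite the possibility sets of the base points of $D_i$ and $D_{i+1}$, for agent 1 if $i$ is even and for agent 2 if $i$ is odd. The result is a finite connected structure $D$, in which neighbours lie in the same $D_i$ or in consecutive ones.

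The identity map from $D$ to the disjoint union of the $D_i$ is a gluing along the base points. So $d$-types and $\delta$ are unchanged, and $f$ is valid in $D$. Let $A_k=\phi(D)$, which is a cell by Lemma 1. Let $p_k$ and $q_k$ be the images of the base points of $D_{-L}$ and $D_L$. By (iv), it suffices to check (a)--(d) in $D$.

Part (a) holds because $o_0=u\sim_1w$ in $B_0$, while $D_{L-1}$ and $D_L$ have no $w$-points. By Lemma 4a, all points with $\delta\geq h_1$ lie in $D_0$. This gives (b) and (d).

For (c) it is enough to show that a critical point $s\in D_i$ with $i\neq0$ has a neighbour in $D_0$, since the diameter of $D_0$ is less than $\rho_k$. If $i>0$, the $w$-point that is a 1-neighbour of $s$ cannot lie in a copy of $Z$, so it lies in $D_0$. If $i<0$, consider the 2-neighbour of $s$ in the definition of critical. It cannot lie in a copy of $B_0$, because the only $u$-point of $B_0$ has a $w$-point as a 1-neighbour. So it lies in $D_0$.

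For (e), Lemmas 4b and 5c show that for large $k$ some $s\in D_0$ has $n$-type $a$ in $D$. Then $\phi(s)$ is within distance $\rho_k$ of a point with $\delta=h_k$. By (d), its distance from both ports exceeds $k$, and we may assume that $k\geq n$. \done

A {\em network} consists of a set $V$ of {\em nodes}, a colouring $c:V\to\{1,2,\dots\}$, and a set $R\subseteq V^m$ of {\em bridges}, such that each node is an entry of only finitely many bridges. It determines a Kripke structure $K(V,c,R)$ as follows. For each node $v$ take a copy $\{v\}\times A_{c(v)}$ of $A_{c(v)}$, called the {\em piece} of $v$. Then add each bridge $r=(r_1,\dots,r_m)$ as a new point, with the valuation of a $u$-point. Place it in the 1-possibility set of $(r_1,p_{c(r_1)})$, and for each $j\geq2$ in the $j$-possibility set of $(r_j,q_{c(r_j)})$. All possibility sets of this structure are finite.

Nodes of colour 1 are called {\em hubs}. A network is {\em admissible} if there is a map $t:V\to V$, with no hub in its image, such that the following hold.

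(N1) $R$ consists of the {\em arrows} $(v,t(v),\dots,t(v))$, one for each $v\in V$, and of some tuples whose entries are all hubs.

(N2) The {\em itinerary} $(c(v),c(t(v)),c(t^2(v)),\dots)$ of each node is unbounded, and distinct nodes have distinct itineraries.

{\bf Lemma 9:} If the network is admissible, then $\phi$ is injective on $K=K(V,c,R)$ and maps every component onto a cell contained in $\Fin(f)$.

{\bf Proof:} Send $(v,a)$ to $a$, and send every bridge to $p_1$. This is a gluing from $K$ to $\bigcup_kA_k$ along the set of all ports. By Lemma 5, $f$ is valid in $K$, the bridges are $u$-points, and the points of the pieces keep their $d$-types and their values of $\delta$. By Lemma 1, each component maps onto a cell in $Y$ of finite fanout. By (N2) the component contains pieces of arbitrarily large colour, so Lemmas 8e and 5c show that this cell is dense. It remains to prove injectivity.

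{\bf Step 1; recognizing the bridges.} We claim that $s\in K$ is a bridge if and only if $s$ is critical and, for every $k\geq1$, no point with $\delta\geq h_k$ lies within distance $\rho_k$ of $s$.

A bridge is critical by Lemma 8a, since the added points are not $w$-points. Suppose that $\delta(y)\geq h_k$ with $k\geq1$. Then $y$ lies in a piece of some colour $l\geq k$. A shortest path from $y$ to a bridge stays in this piece until its last step, and that step could instead be made to a port of the piece. By Lemma 8d the path has more than $\rho_l\geq\rho_k$ steps. So every bridge satisfies the condition.

Conversely, let $(v,a)$ be critical in $K$, and let $k=c(v)$. Neither of the two neighbours that witness this is a bridge, because a bridge is not a $w$-point and does have a $w$-point as a 1-neighbour. So both lie in the piece of $v$, and $a$ is critical in $A_k$. By Lemma 8c, a point with $\delta=h_k$ lies within distance $\rho_k$ of $(v,a)$. This proves the claim.

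{\bf Step 2; separating the points.} Write $s\equiv s'$ if $\phi(s)=\phi(s')$. By Lemma 1:

$(*)$ if $s\equiv s'$ and $y\sim_js$, then there is some $y'\sim_js'$ with $y\equiv y'$.

By Step 1 and (iv), a bridge is equivalent only to bridges. Hence $(*)$ remains true in the structure obtained by deleting all bridges, which is the disjoint union of the pieces. Induction on formulas now shows that if $(v,a)\equiv(v',a')$, then $a$ and $a'$ satisfy the same formulas in $\Omega$. So $a=a'$, and $c(v)=c(v')$ by Lemma 8b. Applying $(*)$ along paths in the piece, we get $(v,b)\equiv(v',b)$ for all $b\in A_{c(v)}$. Call such nodes $v,v'$ {\em twins}.

Let $v,v'$ be twins. The arrow of $v$ is a 1-neighbour of $(v,p_{c(v)})$, so it is equivalent to a bridge $r'$ with $r'_1=v'$. This arrow has a 2-neighbour in the piece of $t(v)$, which by $(*)$ is equivalent to a point in the piece of $r'_2$. So $t(v)$ and $r'_2$ are twins, and in particular $r'_2$ is not a hub. By (N1), $r'$ is the arrow of $v'$. Thus $t(v)$ and $t(v')$ are twins.

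It follows that twins have the same itinerary, and so are equal by (N2). Hence $\phi$ is injective on the union of the pieces. Finally, if $r\equiv r'$ are bridges, then $(*)$ for agent $j$ shows that $r_j$ and $r'_j$ are twins. So $r=r'$. \done

Call a network {\em Borel} if $V$ is a standard Borel space and $c$ and $R$ are Borel. Then $K(V,c,R)$ is a standard Borel space, with a Borel valuation and Borel relations $\sim_j$.

{\bf Lemma 10:} Let $E$ be an aperiodic equivalence relation on a standard Borel space $S$, generated by finite Borel equivalence relations $E_1,\dots,E_m$. Then there are an admissible Borel network and a Borel bijection from $K(V,c,R)$ to $S$ that carries the components onto the $E$-classes.

{\bf Proof:} We may assume that $S$ is a Borel subset of $\{0,1\}^{\N}$, ordered lexicographically. All choices from finite sets are made according to this order, and everything we define is Borel by (B1).

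We build the structure out of the points of $S$, using each point once. Let $a_k=|A_k|+1$. To {\em create a node} of colour $k$ is to take $a_k$ unused points from one $E$-class and to identify them with the points of its piece and with its arrow. We name the node by the least of these points. Thus $V\subseteq S$, and every node is a binary sequence.

We shall use the following operation countably many times. Let $D\subseteq S$ be Borel, let $\sigma$ be a Borel map from $D$ to a countable set, and prescribe a positive integer for each value of $\sigma$. {\em Set aside} every $E$-class that meets some fibre of $\sigma$ in a finite non-empty set. These classes form a Borel set with a Borel transversal: choose the least point of the class in the first such fibre. On the remaining classes, apply (B3) to each fibre. This partitions what remains of $D$ into finite groups, each lying in one class and one fibre and having the prescribed size. We call this operation {\em grouping $D$ by $\sigma$}.

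Steps 1--3 are always carried out on the classes that have not yet been set aside. The union $S^*$ of all classes that are ever set aside is Borel and has a Borel transversal. On $S^*$ we discard what has been constructed and start afresh in Step 4.

{\bf Step 1; the hubs.} Join two distinct points of $S$ if they are $E_j$-related for some $j$. This gives a locally finite Borel graph whose components are the $E$-classes. By (B2) it has a Borel maximal independent set $I$. Since the classes are infinite and the graph is locally finite, $I$ meets every class in an infinite set.

Each $E_j$-class contains at most one point of $I$. Let $\lambda_j(s)$ be the point of $I$ in the $E_j$-class of $s$ if there is one. Otherwise let it be the least point of $I$ joined to a point of that $E_j$-class. The map $\lambda_j$ is constant on $E_j$-classes and is the identity on $I$. It moves points by at most two steps in the graph, so it is finite-to-one.

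Put $b=a_2+1$. By (B3), partition $I$ into groups of size $a_1+2b$, each within one $E$-class. From each group create one hub, and keep the other $2b$ points as its {\em reserve}. Let $\eta_j(s)$ be the hub of the group containing $\lambda_j(s)$, and let $\eta=(\eta_1,\dots,\eta_m)$. Our first set of bridges is
$$R_0=\{\eta(s)\ |\ s\in S\setminus I\}.$$
Identify each $r\in R_0$ with the least $s\in S\setminus I$ such that $\eta(s)=r$. The maps $\eta_j$ are finite-to-one, so each hub is an entry of finitely many members of $R_0$.

For each $s$, the hubs $\eta_1(s),\dots,\eta_m(s)$ are equal if $s\in I$, and are joined by a bridge otherwise. Also $\eta_j(s)=\eta_j(s')$ whenever $sE_js'$. Hence $R_0$ connects the pieces of all the hubs in any one $E$-class.

{\bf Step 2; the arrows.} A {\em pattern} is a function from a finite set of finite colour sequences to finite binary words. Assign a colour $k(i,\sigma)\geq3$ to each pair of an integer $i\geq0$ and a pattern $\sigma$. Assign also a colour $k(\xi)\geq3$ to each finite binary word $\xi$. We take all these colours to be distinct.

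We proceed in stages $i=0,1,2,\dots$. At stage $i$ the nodes created so far are partitioned into finite {\em $i$-trees}, each within one $E$-class, with the following properties.

1) Each tree has a root, whose colour is not 2. The map $t$ is defined on the other nodes of the tree, and its iterates lead within the tree to the root.

2) The {\em address} of a node is the sequence of colours along this route, including both ends. Distinct nodes of one tree have distinct addresses.

3) Each tree has a reserve of $2b$ unused points of its $E$-class, and the reserves are disjoint.

The $0$-trees are the single hubs. The pattern of an $i$-tree is the function that sends the address of each of its nodes to the first $i$ digits of that node. To pass to stage $i+1$, group the roots of the $i$-trees by pattern, with groups of size $N=a_{k(i,\sigma)}\geq2$ for the pattern $\sigma$.

Let $T_1,\dots,T_N$ be the trees of one group. From their reserves create nodes $y_1,\dots,y_N$ of colour 2 and a node $y_{N+1}$ of colour $k(i,\sigma)$. This takes $Na_2+N=Nb$ of the $2Nb$ available points. There remain $Nb\geq2b$ points, and we keep $2b$ of them as the new reserve. For $1\leq l\leq N$, let $t$ send the root of $T_l$ to $y_l$, and $y_l$ to $y_{l+1}$. The result is an $(i+1)$-tree with root $y_{N+1}$.

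To check property 2, delete the last entry of each new address. For a node of $T_l$, what is left is its old address, which does not end in 2, followed by $N-l+1$ twos. For $y_l$, what is left is just $N-l+1$ twos. These sequences are all distinct.

After all the stages, $t$ is defined on every node outside $S^*$. It is at most two-to-one and has no hub in its image. Each itinerary contains a colour $k(i,\sigma)$ for every large $i$, and so is unbounded.

Suppose that $v$ and $v'$ have the same itinerary. Let $i\geq1$ be so large that both belong to $i$-trees. Among the nodes, exactly the roots of $i$-trees have a colour of the form $k(i-1,\cdot)$. So the address of $v$ in its $i$-tree is the part of its itinerary up to the first such colour. The first colour of the form $k(i,\cdot)$ in the itinerary reveals the pattern of that tree. Thus $v$ and $v'$ have the same address in trees with the same pattern, and their first $i$ digits agree. As $i$ can be arbitrarily large, $v=v'$.

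{\bf Step 3; the unused points.} For a hub $v$, let $N(v)=|\eta_1^{-1}(v)|$, and let $\ell(v)$ be the number of points of $\eta_1^{-1}(v)$ that were never used in Steps 1 and 2. The members of $R_0$ with first entry $v$ have been identified with distinct points of $\eta_1^{-1}(v)$, so there are at most $N(v)-\ell(v)$ of them.

Group the hubs by the function $N$, so that the group of $v$ has size $N(v)$. Among the $N(v)$ tuples $(v,v',\dots,v')$ with $v'$ in the group of $v$, at least $\ell(v)$ are not in $R_0$. Add $\ell(v)$ of these as bridges, and identify them with the unused points of $\eta_1^{-1}(v)$. The groups are finite, so each hub is still an entry of finitely many bridges.

Now every point outside $S^*$ has been used exactly once. Each piece lies in one $E$-class, and each bridge lies in the class of its entries. Every node is connected by arrows to a hub, and the hubs of a class are connected by Step 1. So the components are the $E$-classes.

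{\bf Step 4; the classes set aside.} Using the transversal of $S^*$ and (B1), enumerate each class in $S^*$ by $\N$ in a Borel way. Let $y\in\{0,1\}^{\N}$ be the point of the transversal in a given class, and let $y|n$ be the word formed by its first $n$ digits. Cut the class into consecutive blocks to create nodes $v_0,v_1,\dots$, with $c(v_n)=k(y|n)$ and $t(v_n)=v_{n+1}$. The only bridges are the arrows. This uses up the class and makes it a component. The itinerary of $v_n$ is unbounded and determines $n$ and $y$, and its colours do not occur outside $S^*$. So the whole network is admissible. \done

{\bf Theorem 2:} Let $f$ be a generative formula for $m$ agents, and let $E$ be a Borel equivalence relation on a standard Borel space. The following are equivalent.

{\bf (a)} $E$ is Borel isomorphic to the cell relation on a Borel union of cells that have finite fanout and are dense in $\Ck(f)$.

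{\bf (b)} $E$ is aperiodic and is generated by $m$ finite Borel equivalence relations.

{\bf Proof:} A dense cell is infinite, and the cell relation is generated by $\sim_1,\dots,\sim_m$. So (a) implies (b). Given (b), take the structure $K$ of Lemma 10. By (B1) and induction on formulas, every formula has a Borel truth set in $K$, so $\phi$ is Borel. By Lemma 9, $\phi$ is injective and maps the components onto cells contained in $\Fin(f)$. Its image is Borel by (B1). This proves (a). \done

{\bf Corollary 2:} Every countable Borel equivalence relation is Borel reducible to the cell relation on $\Fin(f)$.

{\bf Proof:} By Feldman and Moore (1977), a countable Borel equivalence relation $E$ on $S$ is the union of the graphs of Borel involutions $\iota_0,\iota_1,\dots$. On $S\times\N$, let $E_1$ have the classes $\{s,\iota_n(s)\}\times\{2n,2n+1\}$. Let $E_2=\dots=E_m$ have the classes $\{(s,0)\}$ and $\{s\}\times\{2n+1,2n+2\}$. The relation they generate is aperiodic, and $s\mapsto(s,0)$ reduces $E$ to it. Apply Theorem 2. \done

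By Corollary 1 of Simon (2011a), the possibility sets of a cell in $\Fin(f)$ have unbounded size. Lemma 9 shows that no rate of growth is forced.

{\bf Corollary 3:} There is a constant $C$, depending only on $f$, with the following property. For every non-decreasing unbounded $g:\N\to\N$ there is a continuum of cells in $\Fin(f)$, each having a point $z$ such that, for all $r$, every possibility set within distance $r$ of $z$ has at most $C+g(r)$ points.

{\bf Proof:} Choose $1\leq l_0<l_1<\cdots$ such that $g(l_i-1)\geq|A_{k(\xi)}|$ for all words $\xi$ of length $i$. Let $V=\{0,1\}^{\N}\times\N$ and $t(y,n)=(y,n+1)$, with the arrows as the only bridges. Give $(y,l_i)$ the colour $k(y|i)$, and give all other nodes the colour 2. The itinerary of $(y,n)$ determines $y$ and $n$, so the network is admissible. By Lemmas 1 and 9, its components are isomorphic to distinct cells in $\Fin(f)$, one for each $y$.

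Take $z$ in the piece of $(y,0)$. A possibility set consists of points from the piece of one node $(y,n)$ and at most one bridge. If it is within distance $r$ of $z$, then $n\leq r+1$. So $C=|A_2|+1$ works. \done

\section{Common priors and the number of agents}

Let $E$ be a countable Borel equivalence relation. A probability measure is {\em invariant} if it is preserved by every partial Borel bijection whose graph lies in $E$. It is {\em ergodic} if every Borel union of classes has measure 0 or 1.

By a {\em uniform common prior} on $\Fin(f)$ we mean a probability measure that is invariant for the cell relation. Under such a prior, each agent's conditional belief is uniform on her possibility set. Its support is all of $\Ck(f)$, since a non-empty open subset of $\Ck(f)$ meets every cell of $\Fin(f)$ and so cannot be null. Ergodicity of the prior is the indecomposability condition in the definition of an ergodic game in Simon (2011a). That definition also asks for continuous beliefs on a compact space, which we do not claim here.

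The {\em cost} of $E$ with respect to an invariant probability measure $\mu$ is the infimum of $\sum_i\mu(\mathrm{dom}\,\gamma_i)$ over all countable families of partial Borel bijections $\gamma_i$ that generate $E$ almost everywhere. We use the following known facts. The first three are in Gaboriau (2000) and Kechris and Miller (2004), and for the fourth see Kechris (2010, Section 3).

(C1) A finite Borel equivalence relation has cost less than 1.

(C2) If $E$ has cost $C$ and a Borel set $I$ meets every class, then the restriction of $E$ to $I$, with the normalized measure, has cost $1+(C-1)/\mu(I)$.

(C3) The orbit relation of a free measure preserving action of a free product of finite groups $\Gamma_1,\dots,\Gamma_n$ has cost $\sum_i(1-1/|\Gamma_i|)$.

(C4) If $E$ is aperiodic and $\mu$ is ergodic, then $E$ contains the graph of an ergodic automorphism $T$. Up to null sets, any two Borel sets of equal measure are matched by a Borel bijection that moves points within their $T$-orbits.

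{\bf Corollary 4:} Let $E$ be an aperiodic countable Borel equivalence relation on $S$ with an invariant ergodic probability measure $\mu$. Then $(E,\mu)$ is isomorphic, up to null sets, to the cell relation with some uniform common prior on $\Fin(f)$ if and only if its cost is less than $m$.

{\bf Proof:} By (C1), a relation generated by $m$ finite relations has cost less than $m$. For the converse, by Theorem 2 it suffices to generate $E$ on an invariant set of full measure by $m$ finite Borel equivalence relations.

We first recall the standard argument that an ergodic aperiodic relation whose cost is less than an integer $n$ is generated almost everywhere by $n+1$ automorphisms. Take a generating family whose domains have total measure less than $n$. By splitting its members and adding restrictions of the identity, arrange it into $n$ subfamilies, in each of which the domains have total measure 1. Compose the members on both sides with bijections from (C4), so that in each subfamily both the domains and the ranges partition the space. Each subfamily is now an automorphism, and these $n$ automorphisms together with $T$ generate the relation.

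Let $E$ have cost $C<m$, and choose $N\geq2$ so large that
$$1+N(C-1)<(m-1)(N-1)-1.$$
By (B3) we may write $S=I\times\{0,\dots,N-1\}$, where $\mu(I)=1/N$ and two points are equivalent exactly when their first coordinates are. By (C2) and the previous paragraph, after discarding an invariant null set, the restriction of $E$ to $I$ is generated by $(m-1)(N-1)$ automorphisms. Index them as $\gamma_{ij}$, with $1\leq i<N$ and $2\leq j\leq m$. Let $\gamma_{ij}$ be the identity if $i=0$ or $j=1$. Define $E_j$ by
$$(s,i)\,E_j\,(s',i')\quad\Longleftrightarrow\quad\gamma_{ij}(s)=\gamma_{i'j}(s').$$
The classes of $E_j$ have size $N$ and lie within $E$-classes. Since $(s,0)\,E_1\,(s,i)$ and $(s,i)\,E_j\,(\gamma_{ij}(s),0)$, the $E_j$ generate $E$. \done

Thus measure and category can disagree completely on $\Ck(f)$. For the generic point, all possibility sets in its cell are Cantor sets. Under the fully supported priors of Corollary 4, they are almost surely all finite.

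{\bf Corollary 5:} Let $f$ and $f'$ be generative formulas in languages with $m$ and $m'$ agents, and with any finite sets of primitive propositions. The cell relations on $\Fin(f)$ and $\Fin(f')$ are Borel isomorphic if and only if $m=m'$.

{\bf Proof:} Suppose that $m=m'$. By Lemma 2 and Theorem 2, each of the two relations is Borel isomorphic to the restriction of the other to a Borel union of cells. All the sets in the Schr\"oder--Bernstein construction for these two injections are Borel unions of cells, so the resulting bijection is a Borel isomorphism.

Suppose that $m<m'$. Let $\Gamma$ be the free product of $m'$ cyclic groups of order $m'$. Let $E$ be its orbit relation on the free part of the Bernoulli shift $\{0,1\}^\Gamma$, which has full product measure. Then $E$ is aperiodic and is generated by $m'$ finite Borel equivalence relations, so it is realized on a Borel union of cells of $\Fin(f')$. By (C3) its cost is $m'-1\geq m$. So by (C1) it is not realized on any Borel union of cells of $\Fin(f)$. \done

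For $\Can(f)$ we have determined the cell relation only up to mutual Borel reducibility, and cost is not available to distinguish numbers of agents. This leaves the following problem.

{\bf Question 1:} Are the cell relations on $\Can(f)$ and $\Can(f')$ Borel isomorphic for all generative $f$ and $f'$?

\section{References}
\begin{description}
\item[Fagin, R., Halpern, J.Y. and Vardi, M.Y. (1991),] ``A Model-Theoretic Analysis of Knowledge'', Journal of the ACM 38, pp. 382--428.
\item[Feldman, J. and Moore, C.C. (1977),] ``Ergodic Equivalence Relations, Cohomology, and von Neumann Algebras I'', Transactions of the American Mathematical Society 234, pp. 289--324.
\item[Frisch, J., Kechris, A.S., Shinko, F. and Vidny\'anszky, Z. (2021),] ``Realizations of Countable Borel Equivalence Relations'', arXiv:2109.12486.
\item[Gaboriau, D. (2000),] ``Co\^ut des relations d'\'equivalence et des groupes'', Inventiones Mathematicae 139, pp. 41--98.
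\item[Halpern, J.Y. and Moses, Y. (1992),] ``A Guide to Completeness and Complexity for Modal Logics of Knowledge and Belief'', Artificial Intelligence 54, pp. 319--379.
\item[Hellman, Z. and Levy, Y.J. (2017),] ``Bayesian Games with a Continuum of States'', Theoretical Economics 12, pp. 1089--1120.
\item[Kechris, A.S. (1995),] {\em Classical Descriptive Set Theory}, Springer.
\item[Kechris, A.S. (2010),] {\em Global Aspects of Ergodic Group Actions}, American Mathematical Society.
\item[Kechris, A.S. and Miller, B.D. (2004),] {\em Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer.
\item[Kechris, A.S., Solecki, S. and Todorcevic, S. (1999),] ``Borel Chromatic Numbers'', Advances in Mathematics 141, pp. 1--44.
\item[Rosendal, C. (2005),] ``Cofinal Families of Borel Equivalence Relations and Quasiorders'', Journal of Symbolic Logic 70, pp. 1325--1340.
\item[Simon, R.S. (1999),] ``The Difference between Common Knowledge of Formulas and Sets'', International Journal of Game Theory 28, pp. 367--384.
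\item[Simon, R.S. (2001),] ``The Generation of Formulas in Common Knowledge'', International Journal of Game Theory 30, pp. 1--18.
\item[Simon, R.S. (2003),] ``Games of Incomplete Information, Ergodic Theory, and the Measurability of Equilibria'', Israel Journal of Mathematics 138, pp. 73--92.
\item[Simon, R.S. (2011a),] ``Locally Finite Knowledge Structures'', arXiv:1110.3068.
\item[Simon, R.S. (2011b),] ``The Common Knowledge of Formula Exclusion'', arXiv:1110.2457.
\end{description}

\end{document}
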